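\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\parindent 0mm
\setlength{\parskip}{\baselineskip}

\begin{center}
{\Large\bf Determining the strong coupling from $\tau$ decay\\[1ex]
using a convergent transformation of Euler type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Euler transform of the series for $\alpha_s$ in powers of the $\tau$-decay rate $r_\tau$ diverges because of renormalons. We construct one fixed set of weights, replacing Euler's, for which both this series and the series for $r_\tau$ converge to their principal values, with an error $O(e^{-\sqrt n/\ln n})$ at order $n$. We assume a growth bound on the Borel transform which holds in the large-$\beta_0$ limit. The coupling need not be small: convergence persists as long as the sum is analytic. Weights adapted to the series give $O(e^{-c\sqrt n})$, and no method can improve the power $\sqrt n$. In the large-$\beta_0$ limit, weights given in closed form sum $r_\tau$ at the physical coupling, where the general fixed-order conformal expansion diverges.
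\end{abstract}

\section{Introduction}

The QCD correction $r_\tau$ to the hadronic width of the $\tau$ is known to order $\alpha_s^4$ \cite{BCK}, and the treatment of the remaining orders limits the accuracy of the coupling extracted from it. Schilcher, Sebu and Spiesberger \cite{SSS} inverted the series, applied the Euler transformation, and found values of $\alpha_s$ which are stable over the first few orders. Pad\'e, Shanks and Levin transformations have also been used, mainly to forecast coefficients and without a proof of convergence (see Refs.~\cite{Boito,Abbas} and references therein). The strongest convergence result known to us for this problem concerns the conformal mapping of the Borel plane \cite{CF,Caprini}. It requires the coupling to lie below a bound set by the growth of the Borel transform.

In this note we keep the form of the Euler transformation, a sum of the perturbative terms with fixed real weights, and change the weights so that it converges. Ultraviolet and infrared renormalons are both allowed, the inverted series is included, and the bound on the coupling is removed. The main result is stated in Section~\ref{Sec:Faber}.

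Several ingredients are classical. Our weighted means are Pad\'e-type approximants \cite{Brezinski}. Chebyshev and Faber polynomials are known to accelerate series with a non-zero radius of convergence \cite{CVZ,Eiermann}. Linear summation of quasi-analytic expansions goes back to Carleman \cite{Carleman}. Parameters which depend on the order were introduced in Ref.~\cite{SZJ}; in QCD an order-dependent real scale leads to a truncated Borel integral \cite{VAV}. The new step is the error bound of Section~\ref{Sec:Means}. It shows that at order $n$ a series with renormalons can be treated like a convergent one whose singularities extend a distance of order $n$ along the imaginary axis of $1/\alpha_s$.

\section{The $\tau$-decay rate and its inverted series}

In fixed-order perturbation theory, with $a=\alpha_s(m_\tau)/\pi$ and three flavours,
\begin{equation}
r_\tau\sim\sum_{k\ge1}r_ka^k=a+5.20232\,a^2+26.3659\,a^3+127.079\,a^4+(307.787+k_5)\,a^5+\dots,
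\label{Eq:direct}
\end{equation}
where $k_5$ is the first unknown coefficient of the Adler function. The inverted series is
\begin{equation}
a\sim\sum_{k\ge1}a_kr_\tau^k=r_\tau-5.20232\,r_\tau^2+27.7624\,r_\tau^3-145.241\,r_\tau^4+\dots,
\label{Eq:inverse}
\end{equation}
and its Euler transform at order $n$ is
\begin{equation}
a_n^E=\sum_{k=1}^nW^E_{nk}\,a_kr_\tau^k,\qquad W^E_{nk}=2^{-n}\sum_{l=k}^n\binom nl .
\label{Eq:Euler}
\end{equation}
With $r_\tau=0.2027\pm0.0028$, Ref.~\cite{SSS} obtains $\alpha_s=0.3142\pm0.0022$ at $n=4$. At $n=5$, with $k_5=276\pm276$, it obtains $0.3149\pm0.0023_{\Delta r_\tau}\pm0.0093_{\Delta k_5}$.

Both series have the form
\begin{equation}
f(z)\sim\sum_{k\ge1}f_kz^{-k}
\label{Eq:f}
\end{equation}
with real $f_k$, where $z=1/(b_0a)$ or $z=1/(b_0r_\tau)$ and $b_0=9/4$. We write $\zeta$ for complex values of $z$, and $C$ for positive constants which do not depend on $n$.

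\section{Perturbative corrections at large orders}
\label{Sec:Large}

Let $B(u)=\sum_{k\ge0}f_{k+1}u^k/k!$ be the Borel transform of Eq.~\eqref{Eq:direct}. In the standard picture its singularities are real, the nearest being at $u=-1$ and $u=2$ \cite{Beneke}. We assume throughout that $B$ is holomorphic for $|u|<1$ and in both half-planes $\im u\ne0$, where
\begin{equation}
|B(u)|\le M\exp\left(\sigma\re u+\beta|\im u|+\frac{A|u|^2}{|\im u|}\right)
\label{Eq:H}
\end{equation}
for some $M,A>0$, $\beta\ge0$ and real $\sigma$. By increasing $A$ one can always set $\sigma=\beta=0$. Poles, branch points and even essential singularities on the real axis are allowed. Like other statements on the Borel plane, this assumption is not proven in full QCD. We shall see that it is weaker than the one made in Refs.~\cite{CF,Caprini}.

In the large-$\beta_0$ limit it can be checked. There \cite{Beneke}
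\begin{equation}
b_0B(u)=\frac{128\,e^{5u/3}\sin\pi u}{\pi u(1-u)(2-u)(3-u)(4-u)}\;\frac{J(u-1)-J(1-u)}{4(1-u)},
\label{Eq:largeb}
\end{equation}
with $J(x)=\sum_{k\ge2}(-1)^k(k+x)^{-2}$. Apart from $e^{5u/3}\sin\pi u$, all factors are bounded by a polynomial in $1/|\im u|$. Since $B$ is also bounded for $|u|\le1/2$, Eq.~\eqref{Eq:H} holds with $\sigma=5/3$, $\beta=\pi$ and every $A>0$.

We now translate Eq.~\eqref{Eq:H} to the $\zeta$ plane. Define
\[
p(\zeta)=\tfrac12(|\zeta|-\im\zeta)=\bigl(\re\sqrt{i\zeta}\bigr)^2,\qquad
P_D=\{p\le D\}=\Bigl\{X+iY:\ Y\ge\frac{X^2}{4D}-D\Bigr\}.
\]
Thus $P_D$ is a parabolic region around the positive imaginary axis. Choose $0<\eta<1$ and put $\zeta_*=\sigma-i\beta$, $D=A/\eta^2$ and $K=\zeta_*+P_D$. Let $f_+(\zeta)=\int e^{-\zeta u}B(u)\,du$, taken along a ray from the origin in the upper half-plane, and let $f_-(\zeta)=\overline{f_+(\bar\zeta)}$. These lateral sums have two properties:
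\begin{itemize}
\item[(a)] $f_+$ is holomorphic and bounded outside $K$, boundary included. It has the asymptotic expansion \eqref{Eq:f} in every half-plane $\im\zeta\le\text{const}$.
\item[(b)] Outside $K$ and its mirror image $\bar K$ one has $|f_+-f_-|\le Ce^{-\rho|\re\zeta|}$ with $\rho>0$.
\end{itemize}
In (b) any $\rho<1-\eta$ can be taken.

To prove this, write $\zeta-\zeta_*=X+iY$ and $u=s(t+i)$ with $s>0$. The integrand is bounded by $Me^{-s\Delta}$, where $\Delta=Xt-Y-A(1+t^2)$. The values of $t$ with $\Delta>0$ form an interval, so that all these rays give the same result. We take $t=\eta X/(2A)$. Outside $K$ we have $Y\le At^2-D$, and therefore
\[
\Delta\ge(1-\eta)Xt+D-A .
\]
Hence $|f_+|\le M\sqrt{1+t^2}/\Delta$ is bounded. Watson's lemma on the rays $\arg u=\pi/4$ and $3\pi/4$ gives the asymptotic expansion.

For (b) only large $|X|$ matters. We cut the two rays $s(t\pm i)$ at $|\re u|=\rho_1<1$ and join the cut points by a vertical segment, which lies in the unit disc. The remaining parts of the rays contribute at most $Ce^{-\rho_1(1-\eta)|X|}$. Outside both parabolas $|\im\zeta|\le At^2$, so the segment contributes at most $Ce^{-\rho_1(1-\eta/2)|X|}$. This proves (b).

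Next we show that the inverted series also has properties (a) and (b). We set $\sigma=\beta=0$ and denote the lateral sums of Eq.~\eqref{Eq:direct} by $r_\pm$. By Cauchy's estimate on circles of radius $|\im u|/2$, the derivative $B''$ obeys Eq.~\eqref{Eq:H} with larger constants. Two integrations by parts then give $b_0r_+=1/\zeta+O(\zeta^{-2})$ outside a parabola. Since $|\zeta|\ge p(\zeta)$, we have for large $D$
\[
\frac1{b_0r_+}=\zeta+\chi_+(\zeta),\qquad|\chi_+|\le C_0\quad\text{for }p(\zeta)\ge D .
\]
The function $p$ has Lipschitz constant 1, so $|\chi_+'|\le1/2$ for $p\ge D+2C_0$. If $p(\omega)\ge D+3C_0$, the map $\zeta\mapsto\omega-\chi_+(\zeta)$ is therefore a contraction of the disc $|\zeta-\omega|\le C_0$. Its fixed point $Z_+(\omega)$ is holomorphic, and $a_+=1/(b_0Z_+)$ is bounded. With $\omega=1/(b_0r_\tau)$ this is the inverse function of $r_+$. Iteration of the fixed-point equation shows that its asymptotic expansion is Eq.~\eqref{Eq:inverse}. Subtracting the two fixed-point equations gives
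\[
|Z_+-Z_-|\le2\,|\chi_+(Z_-)-\chi_-(Z_-)|\le C|\omega|^2e^{-\rho|\re\omega|}.
\]
Outside both parabolas $|\omega|\le C(1+|\re\omega|^2)$. Thus $a_\pm$ satisfy (a) and (b), with a larger $D$ and a smaller $\rho$.

At larger couplings $r_+(a)$ and $a_+(r_\tau)$ are defined by analytic continuation along the real axis. We call $r(a)=\re r_+(a)$ and $\re a_+(r_\tau)$ the principal values of the two series. The first is the usual principal-value Borel sum whenever that integral converges. The second is not exactly the inverse of the first: expansion of $a=a_+(r+i\im r_+)$ shows that at small coupling they differ at second order in the exponentially small imaginary parts. We will obtain both.

\section{Divergence of the Euler and conformal expansions}
\label{Sec:Div}

The Euler transformation cannot converge. With $x_n^E=a_n^E-a_{n-1}^E$, binomial inversion of Eq.~\eqref{Eq:Euler} gives
\[
a_nr_\tau^n=\sum_{k=1}^n(-1)^{n-k}\binom{n-1}{k-1}2^kx_k^E .
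\]
If the $x_k^E$ were bounded for one $r_\tau\ne0$, we would have $|a_nr_\tau^n|\le C3^n$. The series \eqref{Eq:inverse}, and hence \eqref{Eq:direct}, would have a non-zero radius of convergence, and $B$ would be entire. A single renormalon therefore makes the $a_n^E$ unbounded.

The conformal method expands $B=\sum B_nw^n$ in
\[
w(u)=\frac{\sqrt{1+u}-\sqrt{1-u/2}}{\sqrt{1+u}+\sqrt{1-u/2}}
\]
and represents $r$ by $\sum B_n\re I_n(z)$, where $I_n$ is the upper lateral Laplace integral of $w^n$. For large $u$ in the upper half-plane $\ln w=i\varphi-i\sqrt2/u+O(u^{-2})$, with $\cos\varphi=1/3$. The saddle point at $u^2\simeq i\sqrt2\,n/z$ gives \cite{CF,Caprini}
\begin{equation}
I_n(z)=\kappa(z)\,n^{1/4}\exp\bigl[in\varphi-2^{3/4}(1+i)\sqrt{nz}\bigr]\,(1+o(1)),
\label{Eq:In}
\end{equation}
locally uniformly for $z>0$, with continuous $\kappa\ne0$. The convergence condition of Ref.~\cite{Caprini} is
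\begin{equation}
|B_n|\le Ce^{\gamma\sqrt n},\qquad\gamma<2^{3/4}\sqrt z .
\label{Eq:CF}
\end{equation}
With $\epsilon=-\ln|w|$, the first inequality implies
\begin{equation}
\ln|B(u)|\le\frac{\gamma^2+o(1)}{4\epsilon}\qquad(\epsilon\to0).
\label{Eq:growth}
\end{equation}
Harnack's inequality in the half-plane gives $1/\epsilon\le C(1+|u|^2)/|\im u|$. Our assumption \eqref{Eq:H} thus follows from the first inequality in Eq.~\eqref{Eq:CF} alone, whatever the value of $\gamma$.

The second inequality is a real restriction. Suppose that the conformal series converges on an interval of $z$ with upper end $z_1$. By Baire's theorem its terms are uniformly bounded on a subinterval. For large $n$ the phase in Eq.~\eqref{Eq:In} passes through a multiple of $\pi$ there. Hence Eq.~\eqref{Eq:growth} holds with $\gamma=2^{3/4}\sqrt{z_1}$. On the ray $\arg u=\theta$ we have $\epsilon\simeq\sqrt2\sin\theta/|u|$, so that $B$ has exponential type at most $z_1/(2\sin\theta)$.

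We compare this with Eq.~\eqref{Eq:largeb}. On non-real rays $J(x)=\frac12(x+\frac32)^{-2}+O(x^{-4})$, and $B$ behaves like a non-zero multiple of $u^{-9}e^{\sigma u}\sin\pi u$. Its type is $\sigma\cos\theta+\pi\sin\theta$. Maximizing over $\theta$, we find the necessary condition
\[
z_1\ge\pi+\sqrt{\pi^2+\sigma^2}.
\]
In the large-$\beta_0$ limit the series therefore converges on no interval above $\alpha_s=0.209$. Another real renormalization scale shifts $z_1$ and $\sigma$ equally, and the condition still excludes $\alpha_s(m_\tau)>0.291$. This concerns the general fixed-order expansion, Eq.~(3.18) of Ref.~\cite{Caprini}. It does not concern the variants which expand the Adler function and keep the contour integral exact.

\section{Acceleration of the series using weighted means}
\label{Sec:Means}

Let $S_l(z)=\sum_{k=1}^lf_kz^{-k}$, with $S_0=0$. A polynomial $Q(\zeta)=\sum_{l=0}^nq_l\zeta^l$ with $Q(z)\ne0$ defines the mean
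\begin{equation}
S_Q(z)=\frac{N(z)}{Q(z)},\qquad N(\zeta)=\sum_{l=0}^nq_l\,\zeta^lS_l(\zeta).
\label{Eq:mean}
\end{equation}
The numerator $N$ is the polynomial part of the formal product $Qf$. Plain truncation corresponds to $Q=\zeta^n$, and the Euler transformation to $Q=(\zeta+z)^n$.

Suppose that (a) and (b) hold for a set $K$ which is $\zeta_*+P_D$, possibly with a bounded horizontal slot cut into its right side. We require that $K$ contains the vertical half-line above $\zeta_*$ and does not contain $z$. Let $L$ be the line $\im(\zeta-\zeta_*)=h$, with $h>2D$ so large that $L$ lies above $z$, the slot and $\bar K$. Let $K_h$ be the part of $K$ on or below $L$, and put
\[
E=K_h\cup[\zeta_*,\zeta_*+2ih].
\]
We claim that for $h>n/\rho$
\begin{equation}
|f_+(z)-S_Q(z)|\le\frac{C_f}{2\pi d}\left(|\partial K_h|+\frac2{\rho-n/h}\right)\frac{\max_E|Q|}{|Q(z)|}.
\label{Eq:master}
\end{equation}
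Here $d$ is the distance from $z$ to $K\cup L$, and $|\partial K_h|=O(h)$ is the perimeter of $K_h$. The constant $C_f$ is a common bound for $|f_\pm|$ in (a) and for $|f_+-f_-|e^{\rho|\re(\zeta-\zeta_*)|}$ on $L\setminus K$. No factorial appears in Eq.~\eqref{Eq:master}.

For the proof we apply Cauchy's formula to $Qf_+-N$ in the region below $L$ and outside $K$, and to $Qf_--N$ above $L$. By (a) both functions are $O(1/\zeta)$ in these regions, so that there is no contribution from infinity. In the sum of the two formulae the polynomial $N$ cancels on $L\setminus K$ and integrates to zero around $\partial K_h$. This leaves
\begin{equation}
Q(z)f_+(z)-N(z)=\oint_{\partial K_h}\frac{d\zeta}{2\pi i}\,\frac{Qf_\pm}{\zeta-z}
+\int_{L\setminus K}\frac{d\zeta}{2\pi i}\,\frac{Q\,(f_--f_+)}{\zeta-z}.
\label{Eq:Cauchy}
\end{equation}
The closed contour is clockwise, with $f_-$ on its upper side and $f_+$ elsewhere, and $L$ runs from left to right. The first integral gives the first term of Eq.~\eqref{Eq:master}.

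For the second integral we need the Green function of the segment $[\zeta_*,\zeta_*+2ih]$ with pole at infinity,
\begin{equation}
G(\zeta)=2\re\arsinh\xi,\qquad\xi=\sqrt{\frac{i(\zeta-\zeta_*)}{2h}} .
\label{Eq:G}
\end{equation}
The maximum principle gives Bernstein's inequality $|Q|\le e^{nG}\max_E|Q|$. The line $L$ passes through the middle of the segment, and on it $G=\arsinh(|X|/h)\le|X|/h$, with $X=\re(\zeta-\zeta_*)$. The growth $e^{n|X|/h}$ of the polynomial is thus overcome by the decay $e^{-\rho|X|}$ of the renormalon ambiguity. Integration over $X$ completes the proof.

We will also use the fact that $G$ is small on $K_h$. There $\re\xi\le\sqrt{D/(2h)}$ and $|\xi|^2\le\frac12+D/h$. Integrating the derivative of $\arsinh$ horizontally from the imaginary axis, we get $G\le2\re\xi/\sqrt{1-|\xi|^2}$, and so
\begin{equation}
G\le2\sqrt{\frac D{h-2D}}\qquad\text{on }E .
\label{Eq:Gsmall}
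\end{equation}

A first choice of weights can now be given in closed form. Fix $0<\lambda<1$ and a polynomial $q$ with $q(z)\ne0$. With the Chebyshev polynomial $T_m$, take
\begin{equation}
Q(\zeta)=q(\zeta)\,T_m\!\left(1+\frac{i\lambda(\zeta-\zeta_*)}m\right),\qquad m=n-\deg q .
\label{Eq:Cheb}
\end{equation}
We use Eq.~\eqref{Eq:master} for the series \eqref{Eq:direct}, with $h=m/\lambda$, $\eta<1-\lambda$ and $\lambda<\rho<1-\eta$. The Chebyshev factor lies in modulus between $\sinh mG$ and $\cosh mG$. By Eqs.~\eqref{Eq:G} and \eqref{Eq:Gsmall},
\[
mG(z)=\sqrt{\lambda m\,(|z-\zeta_*|-\beta)}+o(1),\qquad\max_EmG\le2\sqrt{\lambda mD}+o(1).
\]
All other factors grow at most like a power of $n$. Taking $\eta$ close to $1-\lambda$, we obtain for $z>\sigma$
\begin{equation}
|\re S_Q(z)-r(a)|\le Ce^{-c\sqrt n}\quad\text{whenever}\quad
0<c<\sqrt\lambda\left(\sqrt{|z-\zeta_*|-\beta}-\frac{2\sqrt A}{1-\lambda}\right).
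\label{Eq:ChebRate}
\end{equation}
The condition on $c$ ensures that $z\notin K$, and the bound is locally uniform in $z$.

In the large-$\beta_0$ limit $A$ is arbitrarily small. The means \eqref{Eq:Cheb} then converge, with no assumption left, for all $z>5/3$, which includes all $\alpha_s\le0.83$. At $\alpha_s=0.312$ we have $z=4.475$, and $c=1.03$ is allowed for $\lambda$ close to 1. This coupling lies in the range where both expansions of Section~\ref{Sec:Div} fail.

\section{Convergence at all couplings using Faber weights}
\label{Sec:Faber}

For general $A$, Eq.~\eqref{Eq:ChebRate} still restricts the coupling, and the weights depend on $\sigma$ and $\beta$. Both limitations can be removed. Our main result is the following.

{\it There are real numbers $W_{nk}$, $1\le k\le n$, independent of the series and of the coupling, with this property. Suppose that Eq.~\eqref{Eq:H} holds with any values of the constants. Let $(0,a_{\max}]$ and $(0,r_{\max}]$ be any intervals on which $r_+$ and $a_+$, respectively, are analytic. Then, for $n\ge2$ and uniformly on these intervals,}
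\begin{align}
\Bigl|\sum_{k=1}^nW_{nk}\,r_ka^k-r(a)\Bigr|&\le Ce^{-\sqrt n/\ln n},
\label{Eq:main1}\\
\Bigl|\sum_{k=1}^nW_{nk}\,a_kr_\tau^k-\re a_+(r_\tau)\Bigr|&\le Ce^{-\sqrt n/\ln n}.
\label{Eq:main2}
\end{align}
{\it There is also a family of weights $W^{(j)}_{nk}$, depending on one integer $j$, such that for every sufficiently large $j$ both errors are $O(e^{-c\sqrt n})$ with some $c>0$.}

To construct the weights, we cut a slot into a parabola so as to reach the point $\zeta=1$:
\[
K^{(j)}=P_j\setminus\{\re\zeta>1-1/j,\ |\im\zeta|<1/j\},\qquad j\ge2 .
\]
For $n\ge4$ we form the set $E$ from $K^{(j)}$, with $\zeta_*=0$ and $h=jn$. It is compact and connected, and its complement is connected. Let $\Phi$ map this complement conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$, and let $g=\ln|\Phi|$. The Faber polynomial $F=\sum_{l=0}^nq_l\zeta^l$ is the polynomial part of $\Phi^n$. In analogy with Eq.~\eqref{Eq:Euler} we define
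\begin{equation}
W^{(j)}_{nk}=\re\frac{q_k+q_{k+1}+\dots+q_n}{q_0+q_1+\dots+q_n}.
\label{Eq:weights}
\end{equation}
The denominator is $F(1)$, which will be seen to be non-zero for large $n$.

We first check that Eq.~\eqref{Eq:master} applies. Let $f$ be either series, with $\sigma=\beta=0$, and let $z\ge z_0$ be the corresponding interval. For some $D$ and $\delta>0$ the function $f_+$ is holomorphic and bounded on
\[
U=\{p\ge D\}\cup\{\re\zeta\ge z_0-\delta,\ |\im\zeta|\le\delta\}.
\]
If $j$ exceeds some $j_0$, multiplication by any $z\ge z_0$ maps the closed exterior of $K^{(j)}$ into $U$. For the exterior of $P_j$ this only needs $z_0j\ge D$. The image of the slot lies in $\re\zeta\ge z_0(1-1/j)$, $|\arg\zeta|\le1/(j-1)$. For large $j$ its points with $p<D$ have $|\zeta|\le4D$, and hence $|\im\zeta|\le\delta$. We also take $j_0$ so large that $\rho z_0\ge2/j_0$.

The function $f_+(z\zeta)$ then has properties (a) and (b) for $K^{(j)}$, with $\rho$ replaced by $2/j$. The constant $C_f$ is independent of $z\ge z_0$, $j\ge j_0$ and $n$. The expansion coefficients of this function are the real terms $f_kz^{-k}$. Equation~\eqref{Eq:master} at the point $1$, where $d=1/j$, gives
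\begin{equation}
\Bigl|\sum_{k=1}^nW^{(j)}_{nk}f_kz^{-k}-\re f_+(z)\Bigr|\le C_f\,\varepsilon_{jn},\qquad
\varepsilon_{jn}=\frac j{2\pi}\bigl(|\partial K_h|+2j\bigr)\frac{\max_E|F|}{|F(1)|}.
\label{Eq:eps}
\end{equation}
The numbers $\varepsilon_{jn}$ are purely geometric. We estimate them at fixed $j$.

By Eq.~\eqref{Eq:Gsmall}, $G\le2/\sqrt{n-2}$ on $E$. Since $G-g$ is harmonic outside $E$ and bounded at infinity, $g\ge G-2/\sqrt{n-2}$ there. In particular, for $n\ge4$,
\[
g(-8ij)\ge2\arsinh\frac2{\sqrt n}-\frac2{\sqrt{n-2}}\ge\frac1{2\sqrt n}.
\]
The function $g$ is positive and harmonic in the exterior of $K^{(j)}$. This domain does not depend on $n$ and contains both $-8ij$ and $1$. Harnack's inequality therefore gives
\[
g(1)\ge c_j/\sqrt n,\qquad c_j>0 .
\]

Outside $E$ one has $F=\Phi^n+\sum_{k\ge1}\beta_{nk}\Phi^{-k}$, and the Grunsky inequalities \cite{Duren} state in particular that $\sum_kk|\beta_{nk}|^2\le n$. By the Cauchy--Schwarz inequality,
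\[
|F-\Phi^n|^2\le-n\ln(1-e^{-2g})\le\frac n{2g}.
\]
On the level curve $g=1/n$, which encloses $E$, this gives $|F|\le e+n$. At $\zeta=1$ it gives $|F(1)|\ge e^{c_j\sqrt n}-O(n^{3/4})$. Thus
\[
\varepsilon_{jn}=O\bigl(n^2e^{-c_j\sqrt n}\bigr),
\]
which proves the statement for fixed $j$.

Finally, let $j(n)$ be the largest $j\le n$ for which $\varepsilon_{jn}\le e^{-\sqrt n/\ln n}$. Every fixed $j$ satisfies this for large $n$, so that $j(n)\to\infty$. We put $W_{nk}=W^{(j(n))}_{nk}$, and use Euler's weights for the finitely many $n$ for which $j(n)$ is undefined. This definition does not refer to the series. For any given series eventually $j(n)\ge j_0$, and Eq.~\eqref{Eq:eps} gives Eqs.~\eqref{Eq:main1} and \eqref{Eq:main2}. This completes the proof.

Equation~\eqref{Eq:main2} is the convergent replacement of Eq.~\eqref{Eq:Euler}. Equation~\eqref{Eq:main1} determines the coupling in the usual principal-value prescription. Indeed, let $r(a_\tau)=r_\tau$ with $a_\tau<a_{\max}$ and $r'(a_\tau)\ne0$. For large $n$ and a suitable $C$, the polynomial $\sum_kW_{nk}r_ka^k-r_\tau$ has opposite signs at $a_\tau\pm Ce^{-\sqrt n/\ln n}$, and it does not vanish in the rest of a fixed neighbourhood of $a_\tau$. Its roots in that neighbourhood therefore converge to $a_\tau$ at the same rate. The same argument gives an error $O(e^{-c\sqrt n})$ for the weights $W^{(j)}_{nk}$ and for Eq.~\eqref{Eq:Cheb}.

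\section{Limit on the rate of convergence}

The power $\sqrt n$ cannot be improved, even by a non-linear method. By Eq.~\eqref{Eq:In}, $I_{n+1}/I_n\to e^{i\varphi}$, which is not real. At $z_\tau=1/(b_0a_\tau)$ and for large $n$, one of the choices $m=n$ and $m=n+1$ therefore has $|\re I_m|\ge|I_n|/C$.

Now replace $B$ by $B+w^m$. Since $w^m=O(u^n)$, the coefficients $r_1,\dots,r_n$ do not change. The only new branch points are at $u=-1$ and $u=2$. Since $|w|\le1$, Eq.~\eqref{Eq:H} with $\sigma=\beta=0$ still holds with $M+1$ in place of $M$. The principal value changes by $\re I_m(z)$. Near $z_\tau$ this change tends to zero uniformly, and its derivative is bounded by $2/z^2$. The same value of $r_\tau$ is thus reached at a nearby coupling $\tilde a_\tau$, and the mean value theorem gives
\begin{equation}
|\tilde a_\tau-a_\tau|\ge C^{-1}n^{1/4}\exp\bigl(-2^{3/4}\sqrt{nz_\tau}\bigr).
\label{Eq:lower}
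\end{equation}
Any prescription which uses only $r_\tau$ and the first $n$ coefficients gives the same answer for both series. For one of them it is wrong by at least half of this amount. On the class defined by Eq.~\eqref{Eq:H}, only the constant $c$ in the error $e^{-c\sqrt n}$ can therefore be improved. We do not claim that our constants are the best possible.

\section{Estimate of the strong coupling}

The Faber weights are designed for large $n$, and we have not tabulated them. To illustrate the method at the known orders we use Eq.~\eqref{Eq:Cheb} with the large-$\beta_0$ value $\zeta_*=5/3-i\pi$. We take $\lambda$ so close to 1 that the difference does not affect the digits shown. We also choose $q=\zeta-r_2/b_0$, which sums the geometric part of Eq.~\eqref{Eq:direct} exactly. Convergence of this particular sequence is guaranteed if full QCD obeys Eq.~\eqref{Eq:H} with these $\sigma$ and $\beta$ for every $A>0$, which is an additional assumption.

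In terms of $y=z-r_2/b_0=z-2.312142$, Eq.~\eqref{Eq:direct} reads
\[
b_0r_\tau\sim\frac1y+\frac{e_2}{y^3}+\frac{e_3}{y^4}+\frac{e_4}{y^5}+\dots,
\]
with $e_2=-0.137923$, $e_3=-0.247569$ and $e_4=(k_5-252.62)/25.629$. The polynomial part of $Qf$ is not affected by this shift. The equation $\re S_Q=r_\tau$ becomes
\begin{equation}
b_0r_\tau\,y=1+\re\frac{U_n}{V_n}.
\label{Eq:num}
\end{equation}
With $s=0.645475+i(\pi+1-n)$ and $v=y+s$, one has $U_2=0$ and
\begin{align*}
U_3&=e_2,&V_3&=v^2+2,\\
U_4&=e_2(y+3s)+e_3,&V_4&=v^3+\tfrac{27}4v,\\
U_5&=e_2(y^2+4sy+6s^2+16)+e_3(y+4s)+e_4,&V_5&=v^4+16v^2+32 .
\end{align*}
Equation~\eqref{Eq:num} can be solved by hand in a few iterations. For $r_\tau=0.2027$ and $k_5=276$, the input of Ref.~\cite{SSS}, one finds
\begin{center}
\begin{tabular}{l|cccc}
order $n$&2&3&4&5\\\hline
$y$&2.193&2.170&2.149&2.148\\
$\alpha_s$ from Eq.~\eqref{Eq:num}&0.3100&0.3115&0.3130&0.3130\\
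$\alpha_s$ from Eq.~\eqref{Eq:Euler}&0.3097&0.3122&0.3142&0.3149
\end{tabular}
\end{center}
For $k_5=0$ and $552$ the solutions are $y=2.060$ and $2.226$. With the error convention of Ref.~\cite{SSS}, the fifth-order result is
\[
\alpha_s(m_\tau)=0.3130\pm0.0021_{\Delta r_\tau}\ \bigl({}^{+0.0063}_{-0.0054}\bigr)_{\Delta k_5},
\]
to be compared with $\pm0.0093_{\Delta k_5}$ for the Euler transform. This variation is not an error bound, and direct solution of the truncated Eq.~\eqref{Eq:direct} is less sensitive to $k_5$ still. A guaranteed error at a given order would follow from Eq.~\eqref{Eq:master}, but it needs a value of $C_f$, which the known coefficients do not supply. We therefore do not claim a more precise coupling than existing analyses of the $\tau$ data.

\section{Summary}

We have replaced the weights of the Euler transformation, which diverges in the presence of renormalons, by a fixed set of weights which sums both $r_\tau(\alpha_s)$ and $\alpha_s(r_\tau)$. Under the assumption \eqref{Eq:H}, convergence holds on every interval of couplings, starting at zero, on which the lateral sum is analytic. No residues or exponents of renormalons are needed, and the bound on the coupling required by the conformal method is absent. Adapted weights reach an error $e^{-c\sqrt n}$, which is optimal up to the value of $c$. In the large-$\beta_0$ limit the assumption holds, and Chebyshev weights sum $r_\tau$ at the physical coupling. The validity of Eq.~\eqref{Eq:H} in full QCD, the length of the interval on which $a_+$ is analytic, and the best value of $c$ remain open.

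\end{document}
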